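\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\sP}{\mathscr P}
\newcommand{\sE}{\mathscr E}
\newcommand{\sR}{\mathscr R}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Exceptions in Soddy Sphere Packings]{Counting the Exceptions to the Local-Global Principle for Integral Soddy Sphere Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

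\begin{abstract}
Let $\sP$ be a primitive integral Soddy sphere packing with outer bend $-b$, generated by five spheres of bend at most $h$. Kontorovich proved that only finitely many positive admissible numbers are missing from the bends of $\sP$. We show that there are $O(h^{2+\ep})$ of them, each of size $O(h^{4+\ep})$. For numbers prime to $b$ one may replace $h$ by $b$, and the exponent $2$ is then optimal. For the spheres tangent to any given sphere of bend $a$, the number of exceptions is $|a|^{2+o(1)}$. Moreover, every large admissible $n$ is the bend of at least $n^{3/(5-\delta)-\ep}$ spheres, where $\delta\approx2.4739$ is the dimension of the residual set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Begin with five mutually tangent spheres, one of which encloses the rest. Any four of them touch exactly one sphere besides the fifth. Adding these new spheres and iterating produces a bounded \emph{Soddy sphere packing} $\sP$. The \emph{bend} of a sphere is the reciprocal of its radius, taken negative for the outer sphere. Throughout, $\sP$ is bounded, integral and primitive; the last two words mean that the bends are integers with no common factor.

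An integer is \emph{admissible} if it is congruent to a bend modulo every $q\ge1$. Kontorovich \cite{Kon} proved that the admissible numbers are those with
\begin{equation}\label{eq:adm}
n\equiv0\ \text{ or }\ \varepsilon(\sP)\pmod 3,
\end{equation}
for a sign $\varepsilon(\sP)=\pm1$, and that the \emph{exceptional set}
\[
\sE(\sP):=\{n\ge1:\ n\text{ is admissible but is not a bend of }\sP\}
\]
is finite. His proof is effective for each packing, but does not say how $\sE(\sP)$ depends on $\sP$. We ask how many exceptions there are, how large they can be, and how often the remaining numbers occur.

There are two natural measures of the size of $\sP$. Let $-b$ be the outer bend. Let $h$ be the least number such that $\sP$ contains five mutually tangent spheres with bends at most $h$ in absolute value. We will see that $b\le h\ll b^2$.

\begin{thm}[The Uniform Local-Global Theorem]\label{thm:main}
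Let $\ep>0$. The following hold with effective implied constants depending only on $\ep$.
\begin{enumerate}
\item[(a)] We have $\#\sE(\sP)\ll h^{2+\ep}$, and every $n\in\sE(\sP)$ satisfies $n\ll h^{4+\ep}$.
\item[(b)] Let $\sE'(\sP)$ consist of those $n\in\sE(\sP)$ for which every prime factor of $(n,b)$ is $\equiv1\pmod3$. Then $\#\sE'(\sP)\ll b^{2+\ep}$, and every $n\in\sE'(\sP)$ satisfies $n\ll b^{4+\ep}$.
\end{enumerate}
\end{thm}

Let $\delta\in(2,3)$ be the Hausdorff dimension of the residual set. It is the same for all Soddy packings, and numerically $\delta\approx2.4739$ \cite{Boy,BPP}. By a theorem of Kim \cite{Kim},
\begin{equation}\label{eq:Kim}
\#\{S\in\sP:\ S\text{ has bend}\le X\}\sim c_{\sP}X^\delta,\qquad c_\sP>0 .
\end{equation}
The next result shows that the count in Theorem \ref{thm:main}(b) has the best possible exponent, and that its $\ep$ cannot be removed.

\begin{thm}\label{thm:lower}
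Let $b$ be sufficiently large. Some packing with outer bend $-b$ has $\gg b^2(\log b)^{1/8}$ exceptions prime to $b$. Every packing with outer bend $-b$ has $\gg b^{\delta/(\delta-1)}$ exceptions.
\end{thm}

In particular, if $b$ is a product of primes $\equiv1\pmod3$, then the maximum of $\#\sE(\sP)$ over packings with outer bend $-b$ is $b^{2+o(1)}$.

Theorem \ref{thm:main} comes from a finer local-global principle, whose count of exceptions is sharp for every sphere in every packing. For $S\in\sP$, call $n$ \emph{$S$-admissible} if, modulo every $q$, it is congruent to the bend of a sphere of $\sP$ tangent to $S$. Let $\sE(S)$ be the set of $S$-admissible $n\ge1$ that are not the bend of any such sphere.

\begin{thm}\label{thm:kiss}
Let $S\in\sP$ have bend $a$. Then $\#\sE(S)\ll|a|^{2+\ep}$, and every $n\in\sE(S)$ satisfies $n\ll|a|^{4+\ep}$, with effective constants depending only on $\ep$. Conversely, $\#\sE(S)\gg\varphi(|a|)^2$ once $|a|$ exceeds an absolute constant. Thus
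\[
\#\sE(S)=|a|^{2+o(1)}.
\]
\end{thm}

The argument of \cite{Kon} produces $n^{1+o(1)}$ spheres of bend $n$. We gain a power of $n$, with exponent $3/(5-\delta)\approx1.1876$.

\begin{thm}\label{thm:mult}
Fix $\sP$ and $\ep>0$. Every sufficiently large admissible $n$ is the bend of at least $n^{3/(5-\delta)-\ep}$ spheres of $\sP$.
\end{thm}

These results stop short of the expected truth in three places. We expect $\#\sE(\sP)\ll b^{2+\ep}$ with no condition on $(n,b)$, but when $h\asymp b^2$ we obtain only $b^{4+\ep}$ in that generality. For the largest element of $\sE'(\sP)$, we show only that the best exponent of $b$ lies between $2$ and $4$. Finally, \eqref{eq:Kim} suggests the exponent $\delta-1$ in Theorem \ref{thm:mult}.

The use of the spheres tangent to a fixed one goes back to Sarnak \cite{Sar1} for circles, and is the basis of \cite{Kon}. Dias \cite{Dia} and Nakamura \cite{Nak} carried the local-global theorem over to orthoplicial packings, and Jones \cite{Jon} has announced work on more general Kleinian packings. All of these concern one packing at a time. For Apollonian circle packings the analogous statement is false \cite{HKRS}.

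Here is an outline of the proof. The bends of the spheres tangent to $S$, shifted by $a$, are the primitive values of a binary Hermitian form of determinant $a^2$ over the Eisenstein integers. Let $f$ be the cuspidal part of its theta series. Uniform bounds for the Petersson norm of such an $f$ are due to Rouse \cite{Rou} and Waibel \cite{Wai}, among others. For our forms, \cite[Theorem 1]{Wai} gives $\|f\|^2\ll|a|^{1+\ep}$, which would lead to the exponents $3$ and $5$ in Theorem \ref{thm:kiss}. We prove that $\|f\|^2\ll|a|^\ep$. As in those papers, we expand at each cusp and count pairs of vectors of equal length. The gain comes from attaching to such a pair a plane on which the Hermitian form is real, and counting these planes by vectors in a ternary lattice. Khayutin, Nelson and Steiner \cite{KNS} use a different reduction to ternary lattices to bound theta kernels of Eichler orders of squarefree level. The passage from mean squares to exceptional sets is familiar; compare \cite{Sar2,RT}. An elementary sieve replaces the prime bend used in \cite{Kon}. For Theorem \ref{thm:mult} we use many spheres $S$ at once, and take a mean square over forms.

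\subsection*{Notation}
Put $\omega=e^{\pi i/3}$, $\cO=\Z[\omega]$, $K=\Q(\sqrt{-3})$ and $\cO_p=\cO\otimes\Z_p$. We write $|x|^2=x\bar x$ and $\tr x=x+\bar x$, also in $\cO_p$. A vector over $\cO$ or $\cO_p$ is \emph{primitive} if its entries generate the unit ideal. The number of distinct prime factors of $n$ is $\nu(n)$, the number of divisors is $d(n)$, and $e(x)=e^{2\pi ix}$. The small number $\ep>0$ may change from line to line. Implied constants depend at most on $\ep$ unless we say otherwise.

\section{Preliminaries}

\subsection{Packings}
We recall some facts from \cite[\S2]{Kon} and \cite{Boy}. Five mutually tangent spheres form a \emph{configuration}. Each four of them are fixed by a \emph{dual reflection}, which exchanges the two spheres tangent to all four. The packing is the orbit of the initial configuration under the group generated by its five dual reflections. Its spheres bound balls with disjoint interiors, the ball of the outer sphere being its exterior. A dual reflection acts on bends by
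\begin{equation}\label{eq:swap}
b_5\mapsto b_1+b_2+b_3+b_4-b_5 .
\end{equation}
In each configuration of $\sP$, two bends are $\equiv0$ and three are $\equiv\varepsilon(\sP)\pmod3$.

To a sphere $S$ of bend $k$ and center $c$ attach the function $F_S(X)=k|X-c|^2-1/k$. To a plane attach twice the signed distance, negative on the half-space it bounds. Inversion in the sphere of center $X_0$ and radius $R$ takes $S$ to a sphere of bend $F_S(X_0)/R^2$. Hence \eqref{eq:swap} also holds for the functions $F_S$.

By the kissing number bound, a sphere of bend $n>0$ touches at most $12$ spheres of $\sP$ with bends in $(0,n]$.

\subsection{Hermitian forms}
By a \emph{form} we mean a positive definite
\[
H(x,y)=A|x|^2+\tr(\beta x\bar y)+C|y|^2,\qquad A,C\in\Z,\quad\beta\in\cO,
\]
whose values on $\cO^2$ have no common factor. Its matrix is $\mathbf H=\left(\begin{smallmatrix}A&\bar\beta\\ \beta&C\end{smallmatrix}\right)$, and its determinant is $D=AC-|\beta|^2$. We put $\langle v,w\rangle=w^*\mathbf Hv$, so that $H(v)=\langle v,v\rangle$. Classes of forms are taken under $\GL_2(\cO)$. Completing the square gives
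\begin{equation}\label{eq:square}
H(x,y)=A\,|x+\bar\beta y/A|^2+(D/A)|y|^2 .
\end{equation}
Each class contains a \emph{reduced} form, in which $A$ is the least non-zero value and $|\beta|\le A/\sqrt3$. For such a form,
\begin{equation}\label{eq:red}
A^2\le AC\le\tfrac32D .
\end{equation}
So there are $O(D^{3/2})$ classes of determinant $D$. By \eqref{eq:square}, a reduced form has $O((1+N/A)(1+NA/D))$ vectors with $H(v)\le N$, and all of them have $y=0$ if $N<D/A$. Therefore, for $N\ge1$,
\begin{equation}\label{eq:ball}
\#\{v:H(v)\le N\}\ll N+\frac{N^2}D,\qquad
\#\{v\text{ primitive}:H(v)\le N\}\ll1+\frac{N^2}D .
\end{equation}
For each prime $p$ the form takes a value $u\in\Z_p^\times$. Completing the square and rescaling $y$, we find a basis of $\cO_p^2$ in which
\begin{equation}\label{eq:local}
H=u\,(|x|^2+D|y|^2).
\end{equation}

\subsection{Cusp forms}
For $f=\sum\hat f(m)e(m\tau)\in S_2(\Gamma_0(M))$, let $\|f\|^2=\|f\|_M^2$ be the integral of $|f|^2$ over a fundamental domain, against Lebesgue measure. The following estimates are standard.

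\begin{lem}\label{lem:cusp}
For all $N,m\ge1$,
\[
\sum_{m\le N}|\hat f(m)|^2\ll N\Big(1+\frac NM\Big)\|f\|^2,\qquad
\hat f(m)\ll m^{1/2}(mM)^\ep\|f\| .
\]
\end{lem}
\begin{proof}
Suppose $\gamma\in\Gamma_0(M)$ has bottom row $(c,d)$ and $\Im\gamma\tau>1/N$. Then $c\tau+d$ is a primitive vector of the lattice $M\tau\Z+\Z$, which has covolume $M\Im\tau$, and $|c\tau+d|^2<N\Im\tau$. There are $O(1+N/M)$ such vectors. So the region $0\le\Re\tau<1$, $\Im\tau>1/N$ meets each orbit $O(1+N/M)$ times. The integral of $|f|^2$ over this region is $\sum|\hat f(m)|^2e^{-4\pi m/N}/(4\pi m)$, and the first bound follows.

Taking $N=1$ and using duality, we get $\sum_g\|g\|_{M_1}^{-2}\ll1$, where $g$ runs over the normalized newforms of any level $M_1$. Let $M_1\mid M$. By \cite[\S\S3, 5]{SY} (see also \cite{BM}), the span of the $g(k\tau)$ with $k\mid M/M_1$ has an orthogonal basis of $d(M/M_1)$ forms, each of norm $\|g\|_M$ and with $m$-th coefficient $\ll d(m)m^{1/2}(M/M_1)^{1/2}M^\ep$. This uses Deligne's bound $d(m)m^{1/2}$ for the coefficients of $g$. Since $\|g\|_M^2\ge(M/M_1)\|g\|_{M_1}^2$, the sum of $|\hat g(m)|^2$ over an orthonormal basis of $S_2(\Gamma_0(M))$ is $\ll m(mM)^\ep$. Now apply Cauchy--Schwarz.
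\end{proof}

\subsection{A sieve}
\begin{lem}\label{lem:sieve}
Let $g\in\Z[u_1,u_2]$ have degree at most $2$, and suppose that no prime divides all its values. For each $n\ge1$ there are integers $u_1,u_2\in[2,9^{\nu(n)}+2]$ with $(g(u_1,u_2),n)=1$.
\end{lem}
\begin{proof}
Write $\nu=\nu(n)$. If for each $p\mid n$ we forbid at most $\min(2,p-1)$ classes modulo $p$, then by inclusion-exclusion at least $(9^\nu+1)3^{-\nu}-3^\nu>0$ integers of the interval survive. For each $p\mid n$ choose $t_p$ so that $g(\cdot,t_p)$ is not the zero function modulo $p$. Choose $u_1$ avoiding its roots for all $p\mid n$. Then $g(u_1,\cdot)$ is not the zero function modulo any $p\mid n$, and we choose $u_2$ avoiding its roots.
\end{proof}

Recall that $9^{\nu(n)}\ll n^\ep$.

\section{Bends as Primitive Values of Hermitian Forms}

The parametrization in this section is essentially that of \cite[\S3]{Kon}. We need it as a bijection onto all the spheres tangent to $S$, so we derive it using Ford spheres; compare \cite{Nor}.

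Write points of $\R^3$ as $(z,t)\in\C\times\R$. Let $\Sigma$ be the plane $t=0$, with $F_\Sigma=2t$. For primitive $v=(x,y)\in\cO^2$, taken up to units, the \emph{Ford sphere} $\Sigma_v$ is given by
\begin{equation}\label{eq:Ford}
F_{\Sigma_v}=2\big(|x-yz|^2+|y|^2t^2-t\big).
\end{equation}
It has diameter $|y|^{-2}$ and touches $\Sigma$ at $x/y$; for $y=0$ it is the plane $t=1$. Let $G$ be generated by $\GL_2(\cO)$ and complex conjugation, acting by Poincar\'e extension. It permutes the Ford spheres transitively, with $g\Sigma_v=\Sigma_{gv}$. Two Ford spheres are tangent exactly when their vectors form a basis of $\cO^2$. Let $\sP_*$ be the unbounded packing generated by $\Sigma$ and
\[
T_0=\{\Sigma_{(1,0)},\Sigma_{(0,1)},\Sigma_{(1,1)},\Sigma_{(\omega,1)}\}.
\]

\begin{lem}\label{lem:Ford}
The spheres of $\sP_*$ tangent to $\Sigma$ are exactly the Ford spheres. The group $G$ preserves $\sP_*$.
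\end{lem}
\begin{proof}
Call four mutually tangent Ford spheres a tetrahedron. Let $W$ be generated by the four dual reflections of $T_0\cup\{\Sigma\}$ that fix $\Sigma$. The tetrahedra $T$ containing $\Sigma_{(1,0)}$ correspond to the unit triangles of the lattice $\cO$. The three dual reflections of $T\cup\{\Sigma\}$ fixing both planes are the reflections in the sides of the triangle. They lie in $G$, and generate a group that is transitive on unit triangles.

Since $G$ is transitive on Ford spheres, the same holds at every member of every tetrahedron. Hence $W\subset G$, and if $T\in WT_0$, then every tetrahedron sharing a sphere with $T$ lies in $WT_0$. By the Euclidean algorithm the tangency graph of the Ford spheres is connected, and each of its edges lies in a tetrahedron. So $W$ is transitive on tetrahedra. It follows that all Ford spheres belong to $\sP_*$, and that $gT_0\cup\{\Sigma\}$ generates $\sP_*$ for all $g\in G$.

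Conversely, let $S\in\sP_*$ touch $\Sigma$ at $z$. If $z\in K\cup\{\infty\}$, then $S$ and the Ford sphere at $z$ bound nested balls, so they coincide. Otherwise Dirichlet's theorem gives infinitely many primitive $(x,y)$ with $|z-x/y|\ll|y|^{-2}$. For large $|y|$, the center $(x/y,\frac12|y|^{-2})$ of $\Sigma_{(x,y)}$ then lies inside $S$, which is impossible.
\end{proof}

\begin{prop}\label{prop:dict}
To each $S\in\sP$, of bend $a$, one can attach a form $H=H_S$ of determinant $a^2$ with the following properties.
\begin{enumerate}
\item[(a)] The spheres of $\sP$ tangent to $S$ correspond bijectively to the primitive $v\in\cO^2$ up to units, and have bends $H(v)-a$. Tangent pairs correspond to bases.
\item[(b)] For any basis $e_1,e_2$ of $\cO^2$, no prime divides all of the numbers $H(ue_1+e_2)-a$, $u\in\cO$.
\item[(c)] Only $O_\sP(1)$ spheres $S$ share the same bend and the same class of $H_S$.
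\end{enumerate}
\end{prop}
\begin{proof}
Send a point of tangency on $S$ to infinity and apply a similarity. This gives a M\"obius map $\phi$ with $\phi(\sP)=\sP_*$ and $\phi(S)=\Sigma$. The point $\infty$ is interior to a ball of $\sP$ but to no ball of $\sP_*$, so $\phi(\infty)=(z_0,t_0)$ is finite. Hence $\phi^{-1}$ is an inversion with this center and some radius $R$, followed by a Euclidean isometry. By \eqref{eq:Ford}, the bend of $\phi^{-1}\Sigma_v$ is $H(v)-a$, where
\begin{equation}\label{eq:HS}
a=\frac{2t_0}{R^2},\qquad H(x,y)=\frac2{R^2}\big(|x-yz_0|^2+t_0^2|y|^2\big).
\end{equation}
This $H$ is positive definite of determinant $a^2\neq0$, and (a) follows from Lemma \ref{lem:Ford}. Replacing $\phi$ by $g\phi$, with $g\in\GL_2(\cO)$, replaces $H$ by $H\circ g^{-1}$.

The values of $H$ are integers, so $A,C\in\Z$ and $\tr(\beta\cO)\subset\Z$. The latter says that $\sqrt{-3}\,\beta\in\cO$. Since $|\beta|^2=AC-a^2$ is an integer, in fact $\beta\in\cO$.

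Suppose that a prime $p$ divides $A$, all of $\tr(\beta\cO)$, and one of $C$ and $C-a$. Then $p^2\mid3|\beta|^2$, so $p$ divides $|\beta|^2$, hence $a$, hence $C$. It then divides the five bends of a generating configuration, and by \eqref{eq:swap} all bends. This is impossible. In particular the values of $H$ have no common factor, so $H$ is a form.

For (b) we may take the standard basis. Suppose $p$ divides $A|u|^2+\tr(\beta u)+C-a$ for all $u$. The value $u=0$ gives $p\mid C-a$. The values $u=\omega,\bar\omega,1$ give $p\mid A$, because $\omega+\bar\omega=1$. So $p$ divides all of $\tr(\beta\cO)$, which we have just excluded.

For (c), let $S$ and $S'$ have the same bend and equivalent forms. We may choose $\phi$ and $\phi'$ so that the forms are equal. By \eqref{eq:HS} they then have the same $R,z_0,t_0$. So $\phi'^{-1}\phi$ is a Euclidean isometry preserving $\sP$ and taking $S$ to $S'$. There are finitely many such isometries: they permute the finitely many spheres of bend at most $h$, and one that fixes each sphere of a configuration is trivial.
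\end{proof}

Take $S$ to be the outer sphere and $H_S$ reduced. By \eqref{eq:red}, the configuration $\phi^{-1}(T_0\cup\{\Sigma\})$ has bends $O(b^2)$. This proves that $h\ll b^2$. The inequality $h\ge b$ is clear.

\section{Counting Primitive Representations}

Let $H$ be a form of determinant $D=a^2$, and let $\sR_H(m)$ be the number of primitive $v\in\cO^2$ with $H(v)=m$. Say that $m\in\Z$ is \emph{locally represented} if $H(v)=m$ has a primitive solution in $\cO_p^2$ for every $p$. The goal of this section is the following

\begin{thm}\label{thm:Herm}
For $m\ge1$ we can write $\sR_H(m)=\cM_H(m)+\Delta_H(m)$, where
\begin{align}
\cM_H(m)&\gg\frac mD\,(mD)^{-\ep}\qquad\text{if $m$ is locally represented},\label{eq:main}\\
\Delta_H(m)&\ll m^{1/2}(mD)^\ep,\label{eq:point}\\
\sum_{m\le N}|\Delta_H(m)|^2&\ll N\Big(1+\frac ND\Big)(ND)^\ep,\label{eq:varm}\\
\sum_{[H]}|\Delta_H(m)|^2&\ll m^{1+\ep}\qquad\text{if }(m,3D)=1.\label{eq:varH}
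\end{align}
The last sum is over all classes of forms of determinant $D$.
\end{thm}

Let $r_H(m)$ count all solutions of $H(v)=m$. As a quaternary quadratic form, $H$ has discriminant $9D^2$ and level dividing $M:=3D$. Hence $\theta_H=\sum r_H(m)e(m\tau)$ has weight $2$ and trivial character on $\Gamma_0(M)$. By Siegel's theorem (\cite{Sie}; see also \cite[Ch.~11]{Iwa} and \cite[\S\S1--2]{Wai}), it is the sum of a cusp form $f_H$ and an Eisenstein series with coefficients
\begin{equation}\label{eq:Siegel}
g_H(m)=\frac{4\pi^2m}{3D}\prod_p\sigma_p(m),\qquad
\sigma_p(m)=\lim_{k\to\infty}p^k\vol\{v\in\cO_p^2:H(v)\equiv m\ (p^k)\}.
\end{equation}
Here $\vol(\cO_p)=1$, and $\sigma_p(m)=1-p^{-2}$ for $p\nmid6Dm$. M\"obius inversion over the ideals $\fd$ of $\cO$ gives $\sR_H=\cM_H+\Delta_H$, with
\begin{equation}\label{eq:Mob}
\cM_H(m):=\sum_{\mathrm N\fd\mid m}\mu(\fd)\,g_H\Big(\frac m{\mathrm N\fd}\Big),\qquad
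\Delta_H(m):=\sum_{\mathrm N\fd\mid m}\mu(\fd)\,\hat f_H\Big(\frac m{\mathrm N\fd}\Big).
\end{equation}
Each sum has $O(m^\ep)$ terms.

\subsection{The main term}
Let $\fd_p$ be the part of $\fd$ above $p$. Scaling by a unit of $\cO_p$ shows that $\sigma_p(m/\mathrm N\fd)=\sigma_p(m/\mathrm N\fd_p)$. Also $\sigma_p(m/\mathrm N\fd_p)/\mathrm N\fd_p$ is the contribution to $\sigma_p(m)$ of the vectors in $\fd_p\cO_p^2$. By inclusion-exclusion,
\[
\cM_H(m)=\frac{4\pi^2m}{3D}\prod_p\sigma_p^*(m),
\]
where $\sigma_p^*$ is defined like $\sigma_p$ but with $v$ primitive. The two agree when $p\nmid m$. So \eqref{eq:main} follows from part (a) of the next lemma, applied to the primes $p\mid6Dm$.

\begin{lem}\label{lem:dens}
Let $m\ne0$ be an integer.
\begin{enumerate}
\item[(a)] If $H(v)=m$ has a primitive solution in $\cO_p^2$, then $\sigma_p^*(m)\ge1/9$.
\item[(b)] Suppose that every prime factor of $(m,a)$ is $\equiv1\pmod3$, that $3\nmid m$, and that $m$ is congruent modulo $3$ to a value of $H$. Then $m$ is locally represented.
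\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:local} the equation is $|x|^2=t-a^2|y|^2$, with $t=m/u$. Note that $\vol(\cO_p^\times)\ge2/3$ for all $p$. Let $s=|x_0|^2\ne0$. The set $x_0\cO_p^\times$ has volume $|s|_p\vol(\cO_p^\times)$, and the norm spreads it uniformly over an open subset of $s\Z_p$ containing $s$. So the equation $|x|^2=s$ has density at least $2/3$. By Fatou's lemma, (a) follows once we show that $t-a^2|y|^2$ is a non-zero norm for at least a quarter of all $y\in\cO_p^\times$.

\emph{Case 1: $p\equiv1\pmod3$.} Every element of $\Z_p$ is a norm.

\emph{Case 2: $p\not\equiv1\pmod3$ and $t\notin a^2\Z_p$.} For every $y$ we have $t-a^2|y|^2\in t(1+p\Z_p)$, and $1+p\Z_p$ consists of norms. By hypothesis one $y$ gives a norm, so all do.

\emph{Case 3: $p\equiv2\pmod3$ and $t=a^2t'$ with $t'\in\Z_p$.} The non-zero norms are the elements of even valuation, and $|y|^2$ is uniformly distributed in $\Z_p^\times$. If $p=2$ and $t'$ is odd, then $t'-|y|^2$ has valuation $2$ for a quarter of the $y$. Otherwise it is a unit for at least three quarters of them.

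\emph{Case 4: $p=3$ and $t=a^2t'$ with $t'\in\Z_3$.} The non-zero norms form the sets $3^k(1+3\Z_3)$, and $|y|^2$ is uniformly distributed in $1+3\Z_3$. A primitive solution has the shape $(ax_0,y_0)$ with $(x_0,y_0)$ primitive. So $t'=|x_0|^2+|y_0|^2$ is $1$ or $2$ modulo $3$. If it is $2$, every unit $y$ works. If it is $1$, then $t'-|y|^2$ is uniformly distributed in $3\Z_3$, and half of the units work.

This proves (a). For (b), Cases 1 and 3 produce a primitive solution without assuming one. They cover all $p\ne3$ except the primes $p\equiv2\pmod3$ dividing $a$. For these, $t$ is a unit and hence a norm, and we take $y=0$. At $p=3$, choose $v$ with $H(v)\equiv m\pmod 3$, and multiply it by a square root of $m/H(v)\in1+3\Z_3$.
\end{proof}

\subsection{Pairs of vectors of equal length}
The next lemma is the key estimate. In it, $D$ need not be a square.

\begin{lem}\label{lem:pairs}
For any form $H$ of determinant $D$ and any $N\ge1$,
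\[
\sum_{1\le m\le N}r_H(m)^2\ll N^{1+\ep}\Big(1+\frac ND\Big)^2 .
\]
\end{lem}
\begin{proof}
We count pairs $v,w$ with $0<H(v)=H(w)\le N$. Suppose first that they are dependent over $K$. Then they are multiples of one primitive vector by elements of equal norm. So each $v$ has $O(N^\ep)$ partners $w$, and \eqref{eq:ball} gives an acceptable bound.

Now let $v,w$ be independent, and put
\[
s=v+w,\qquad s'=\sqrt{-3}\,(v-w).
\]
These vectors determine $v$ and $w$, are independent over $K$, and satisfy $H(s),H(s')\le12N$. Since $H(v)=H(w)$, the number $\langle v+w,v-w\rangle$ is purely imaginary, so $\langle s,s'\rangle$ is real. Thus $\langle\cdot,\cdot\rangle$ is real on the rank two $\Z$-lattice
\[
\Pi=(\Q s+\Q s')\cap\cO^2 .
\]
Let $e,e'$ be a $\Z$-basis of $\Pi$, and put $c=\det(e,e')\in\cO\setminus\{0\}$. The Gram determinant of $e,e'$ is $D|c|^2$, so $\Pi$ has covolume $\sqrt D|c|$. As $\Pi$ contains two independent vectors with $H\le12N$, we have $\sqrt D|c|\le12N$, and $\Pi$ contains $O(N/(\sqrt D|c|))$ such vectors in all. Hence
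\begin{equation}\label{eq:perplane}
\text{each $\Pi$ accounts for }O\big(N^2/(D|c|^2)\big)\text{ pairs}.
\end{equation}

To count the lattices $\Pi$, set
\[
Y=\sqrt{-3}\,(e\,e'^*-e'e^*).
\]
This lies in the lattice $V$ of Hermitian $2\times2$ matrices with entries in $\cO$. It satisfies
\[
\tr(\mathbf HY)=\sqrt{-3}\,\big(\langle e,e'\rangle-\langle e',e\rangle\big)=0,\qquad-\det Y=3|c|^2,
\]
where $\tr$ is here the matrix trace. In the coordinates $x,y,\bar x,\bar y$, the six Pl\"ucker coordinates of $e\wedge e'$ are $c$, $\bar c$ and the entries of $Y/\sqrt{-3}$. So $(c,Y)$ determines $\Pi$. Given $Y$, there are $O(N^\ep)$ choices of $c$.

The quadratic form $-\det$ on $V$ is integral, of signature $(3,1)$ and fixed discriminant. The equation $\tr(\mathbf HY)=0$ says that $Y$ is orthogonal to the adjugate of $\mathbf H$, which is a primitive vector of $V$ with $-\det=-D$. Its solutions therefore form a positive definite ternary lattice of covolume $\asymp\sqrt D$. The successive minima $\lambda_i$ of this lattice are at least $1$. So for $T\ge1$ the number of $Y$ with $|c|\le T$ is
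\[
\ll\prod_{i=1}^3\Big(1+\frac T{\lambda_i}\Big)\ll T^2+\frac{T^3}{\sqrt D}.
\]
Combine this with \eqref{eq:perplane}, and sum over dyadic ranges $T/2<|c|\le T$ with $T\ll N/\sqrt D$. The number of independent pairs is
\[
\ll N^\ep\sum_T\frac{N^2}{DT^2}\Big(T^2+\frac{T^3}{\sqrt D}\Big)\ll N^{\ep}\Big(\frac{N^2}D+\frac{N^3}{D^2}\Big).\qedhere
\]
\end{proof}

\subsection{The Petersson norm}
\begin{prop}\label{prop:norm}
We have $\|f_H\|^2\ll D^\ep$.
\end{prop}
\begin{proof}
Let $L=\cO^2$ and $B(v,w)=\tr\langle v,w\rangle$. Let $L^*$ be the dual of $L$ for $B$. It is an $\cO$-module with $[L^*:L]=9D^2$. Each cusp of $\Gamma_0(M)$ is $\gamma\infty$ for some $\gamma=\left(\begin{smallmatrix}\alpha&*\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with $0<c\mid M$. For a given $c$ there are $\varphi((c,M/c))$ cusps, each of width $M/(c^2,M)$. Their widths add up to at most $M/c$.

Poisson summation gives
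\[
(\theta_H|\gamma)(\tau)=\frac{-1}{3Dc^2}\sum_{w\in L^*}\mathcal G(w)\,e(H(w)\tau),
\]
where
\[
\mathcal G(w)=\sum_{v\in L/cL}e\Big(\frac{\alpha H(v)+B(v,w)+dH(w)}c\Big).
\]
On squaring and shifting the variable,
\[
|\mathcal G(w)|^2=c^4\sum_{z\in(L\cap cL^*)/cL}e\Big(\frac{\alpha H(z)+B(z,w)}c\Big).
\]
For $z\in L\cap cL^*$ we have $H(z)=B(\omega z,z)\in c\Z$. So the last sum vanishes unless $w$ lies in $L_c:=L+cL^*$, and then it equals $[L\cap cL^*:cL]=9D^2/[L_c:L]$. Hence the coefficient of $e(t\tau)$ in $\theta_H|\gamma$ has absolute value at most
\[
[L_c:L]^{-1/2}\,r_c(t),\qquad r_c(t):=\#\{w\in L_c:H(w)=t\}.
\]

Eisenstein series are orthogonal to cusp forms, so $\|f_H\|^2$ is the Petersson product of $\theta_H$ with $f_H$. Write this product as a sum over cusps. A cusp of width $\ell$ contributes the integral of $(\theta_H|\gamma)\overline{(f_H|\gamma)}$ over $\ell$ consecutive translates of the standard fundamental domain. Above $\Im\tau=1$ these translates fill a whole period, so there we may delete the constant term of $\theta_H|\gamma$. Apply Cauchy--Schwarz, enlarge each region to the strip $\Im\tau\ge\sqrt3/2$, and use Parseval's identity. This gives
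\begin{equation}\label{eq:cusps}
\|f_H\|^2\ll\sum_{c\mid M}\frac{M}{c\,[L_c:L]}\Big(1+\sum_{t>0}\frac{r_c(t)^2e^{-t}}t\Big).
\end{equation}

In the basis \eqref{eq:local}, the completion of $L^*$ at $p$ is $(\sqrt{-3})^{-1}(\cO_p\oplus D^{-1}\cO_p)$. Since $c\mid3D$, the completion of $L_c$ is $\cO_p\oplus(c/D)\cO_p$ for $p\ne3$, and there $H$ has the diagonal entries $u$ and $uc^2/D$. At $p=3$ the same holds after multiplying each summand by a bounded power of $\sqrt{-3}$. It follows that the restriction of $H$ to $L_c$ is $\kappa H_c$, for a rational $\kappa>0$ and a form $H_c$ of some determinant $D_c$, with
\[
[L_c:L]\asymp\frac{D^2}{c^2},\qquad\kappa\asymp\frac{(c^2,D)}D,\qquad\kappa^2D_c\asymp\frac{c^2}D .
\]
In particular $D^{-1}\ll\kappa\ll1$ and $\kappa D_c\gg1$. Applying Lemma \ref{lem:pairs} to $H_c$ in dyadic ranges, we get
\[
\sum_{t>0}\frac{r_c(t)^2e^{-t}}t=\frac1\kappa\sum_{m\ge1}\frac{r_{H_c}(m)^2e^{-\kappa m}}m
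\ll\frac1\kappa\sum_{N=2^j}N^\ep(1+\kappa N)^2e^{-\kappa N/2}\ll\frac{D^\ep}\kappa .
\]
So \eqref{eq:cusps} is $\ll D^\ep\sum_{c\mid3D}c/(c^2,D)$. Each term of this sum is at most $3$.
\end{proof}

The bounds \eqref{eq:point} and \eqref{eq:varm} now follow from \eqref{eq:Mob}, Lemma \ref{lem:cusp} and Proposition \ref{prop:norm}. For the second, use $|\Delta_H(m)|^2\ll m^\ep\sum_{k\mid m}|\hat f_H(m/k)|^2$.

\subsection{The mean square over classes}
By \eqref{eq:Mob} and Cauchy--Schwarz, the remaining bound \eqref{eq:varH} is a consequence of the next lemma. Its proof is the classical Brandt matrix argument of Eichler.

\begin{lem}
If $(m,3D)=1$, then $\sum_{[H]}|\hat f_H(m)|^2\ll d(m)^2m$.
\end{lem}
\begin{proof}
First let $m=1$. Only the class of $|x|^2+D|y|^2$ represents $1$, and it does so at most $12$ times. Hensel's lemma and \eqref{eq:local} give $\sigma_p(1)\le2$ for all $p$, so $g_H(1)\ll D^{-1+\ep}$. There are $O(D^{3/2})$ classes, and so $\sum_{[H]}|\hat f_H(1)|^2\ll1$.

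Let $p\nmid3D$. A \emph{neighbor} of $(L,H)$ is a pair $(L',H/p)$, where $L'$ is an $\cO$-module with
\[
pL\subset L'\subset L,\qquad L'/pL\cong\cO/p\cO,\qquad H(L')\subset p\Z .
\]
It is again a form of determinant $D$. If $p$ is inert, neighbors correspond to the isotropic lines in a non-degenerate Hermitian plane over $\mathbb F_{p^2}$. If $p$ splits, then $L/pL$ is the sum of two planes over $\mathbb F_p$, put in duality by $H$, and neighbors correspond to the sums of a line and its annihilator. In both cases there are $p+1$ neighbors, and each $v\in L\setminus pL$ with $p\mid H(v)$ lies in exactly one. Summing over the neighbors $H'$ of $H$, we get
\[
\sum_{H'}r_{H'}(k)=r_H(pk)+p\,r_H(k/p).
\]
Thus $T_p\theta_H=\sum\theta_{H'}$, and taking cuspidal parts, $T_pf_H=\sum f_{H'}$.

For a function $\psi$ on classes put $(B_p\psi)(H)=\sum\psi(H')$. If $L'$ is a neighbor of $L$, then $(pL,H/p^2)\cong(L,H)$ is a neighbor of $L'$. So $\iota\mapsto p\iota^{-1}$ matches the embeddings of $H'$ as a neighbor of $H$ with those of $H$ as a neighbor of $H'$. This says that $B_p$ is self-adjoint for the inner product with weights $1/|\Aut H|$. These weights are $\asymp1$, because $\Aut H$ is a finite subgroup of $\GL_4(\Z)$.

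For a linear functional $\lambda$ on $S_2(\Gamma_0(M))$ put $\psi_\lambda(H)=\lambda(f_H)$. Then $B_p\psi_\lambda=\psi_{\lambda\circ T_p}$. So the $B_p$ preserve the space of all $\psi_\lambda$, and commute on it. Write $T_m$ as an integer polynomial in the $T_p$, and let $B_m$ be the same polynomial in the $B_p$, acting on this space. It is self-adjoint, and its eigenvalues are among those of $T_m$. By Deligne's bound its norm is at most $d(m)m^{1/2}$. Finally, $B_m$ takes the function $H\mapsto\hat f_H(1)$ to $H\mapsto\hat f_H(m)$.
\end{proof}

This completes the proof of Theorem \ref{thm:Herm}.

\section{Proofs of the Local-Global Theorems}

Let $S\in\sP$ have bend $a$. Then $n$ is $S$-admissible if and only if $n+a$ is locally represented by $H_S$. Indeed, by Proposition \ref{prop:dict}(a), one direction is compactness. The other follows from the Chinese remainder theorem, since a primitive vector modulo $q$ lifts to a primitive vector of $\cO^2$.

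\begin{lem}\label{lem:Sadm}
If $n$ is admissible and every prime factor of $(n,a)$ is $\equiv1\pmod3$, then $3\nmid n+a$ and $n$ is $S$-admissible.
\end{lem}
\begin{proof}
Both $n$ and $a$ satisfy \eqref{eq:adm}, and they are not both divisible by $3$. So $3\nmid n+a$. In a configuration containing $S$, the other four bends cover both classes in \eqref{eq:adm}. Hence $n+a$ is congruent modulo $3$ to a value of $H_S$. Apply Lemma \ref{lem:dens}(b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:kiss}}
Put $H=H_S$ and $D=a^2$. Let $n\in\sE(S)$ and $m=n+a$. The $n$ with $m\le D$ are at most $2D$, so suppose $m>D$. Then $m$ is locally represented and $\sR_H(m)=0$, whence
\begin{equation}\label{eq:bad}
|\Delta_H(m)|=\cM_H(m)\gg\frac mD\,(mD)^{-\ep}.
\end{equation}
With \eqref{eq:point} this gives $m\ll D^{2+\ep}$, so $n\ll|a|^{4+\ep}$. For $D\le N\ll D^{2+\ep}$, the bounds \eqref{eq:bad} and \eqref{eq:varm} show that the number of such $m$ in $(N,2N]$ is
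\[
\ll D^\ep\cdot\frac{N^2}D\cdot\frac{D^2}{N^2}=D^{1+\ep}.
\]
Summing over dyadic $N$ gives $\#\sE(S)\ll|a|^{2+\ep}$.

For the lower bound, write $\Phi=\varphi(|a|)$ and take $N=c|a|\Phi$, with $c>0$ a small absolute constant. Fix a value of $H$ prime to $3$. By Lemma \ref{lem:dens}(b), every $m$ that is prime to $a$ and congruent to this value modulo $3$ is locally represented. There are at least $c\Phi^2/3-O(|a|)$ such $m$ in $(|a|,N]$. By \eqref{eq:ball}, only $O(1+c^2\Phi^2)$ of them are primitive values of $H$. So $\#\sE(S)\gg\Phi^2$ for large $|a|$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
If $S$ is the outer sphere, then $\sE'(\sP)\subset\sE(S)$ by Lemma \ref{lem:Sadm}. So (b) follows from Theorem \ref{thm:kiss}.

For (a), take a configuration with bends at most $h$ in absolute value, and let $S$ be one of its spheres. Two of the others give a basis $e_1,e_2$ with $H_S(e_i)\le2h$. For $u\in\cO$, let $S_u$ be the sphere tangent to $S$ that corresponds to $ue_1+e_2$. Its bend is $O(h(1+|u|^2))$.

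Let $n\in\sE(\sP)$. By Proposition \ref{prop:dict}(b) and Lemma \ref{lem:sieve}, there is a $u=u_1+u_2\omega$ with $|u|\ll n^\ep$ such that the bend of $S_u$ is prime to $n$. Then $n\in\sE(S_u)$ by Lemma \ref{lem:Sadm}. Theorem \ref{thm:kiss} gives $n\ll(hn^\ep)^{4+\ep}$, and hence $n\ll h^{4+\ep}$. This in turn gives $|u|\ll h^\ep$. So $\sE(\sP)$ is covered by $O(h^\ep)$ of the sets $\sE(S_u)$, each with $O(h^{2+\ep})$ elements. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
By \eqref{eq:Ford} and \eqref{eq:swap}, every sphere of $\sP_*$ has
\[
\tfrac12F=k(|z|^2+t^2)-\tr(\bar Uz)-jt+l,\qquad k,j,l\in\Z,\quad U\in\cO .
\]
Leave aside the two planes. Then $k\ge1$, the radius is $1/(2k)$, and the center is $(U/k,j/(2k))$. Consequently
\begin{equation}\label{eq:kjl}
0<j<2k,\qquad kl=|U|^2+\tfrac14(j^2-1).
\end{equation}
Invert $\sP_*$ with center $(z_0,-b/A)$ and $R^2=2/A$. The result is a bounded packing with outer bend $-b$, in which the sphere above has bend
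\begin{equation}\label{eq:bendstrip}
n=Ak\Big|z_0-\frac Uk\Big|^2+\frac{kb^2}A+jb+\frac{A(j^2-1)}{4k}.
\end{equation}

Take $A=1$ and $z_0=0$. The planes acquire the bends $-b$ and $b+1$, and the other bends are $n=kb^2+jb+l$. So the packing is integral and primitive. By \eqref{eq:kjl}, such an $n$ is determined by $k$, $j$ and $|U|^2$. If $n\le Tb^2$, then $k\le T$, $j<2T$ and $|U|^2\le kn\le T^2b^2$. By the classical theorem of Landau and Bernays, $O(X/\sqrt{\log X})$ integers up to $X$ are norms from $\cO$. With $T=(\log b)^{1/7}$, the number of distinct bends up to $Tb^2$ is therefore
\[
\ll T^4b^2(\log b)^{-1/2}=Tb^2(\log b)^{-1/14}.
\]
On the other hand, $\gg Tb^2/\log\log b$ positive admissible numbers up to $Tb^2$ are prime to $b$. This proves the first claim.

For the second, note that $\sP_*$ is invariant under translation by $\cO$. It has $O(T^\delta)$ translation classes of spheres with $k\le T$. Indeed, each class has a member with $|U/k|\le1$. For $A=b=1$ and $z_0=0$ this member has $n\ll k$, and we apply \eqref{eq:Kim} to that one packing.

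Now let $\sP$ be arbitrary, and take a reduced form for its outer sphere. By \eqref{eq:HS} and \eqref{eq:red}, all but two of the spheres of $\sP$ have bends given by \eqref{eq:bendstrip}, with $1\le A\ll b$. If $n\le N$, then $k\le T:=NA/b^2$. Each translation class contributes $O(1+N/(Ak))$ spheres, and $N/(Ak)\ge b^2/A^2\gg1$. Summing over dyadic ranges of $k$, we find at most $2+O(NT^{\delta-1}/A)$ spheres of bend at most $N$. Choose $N$ so that $T=cA^{1/(\delta-1)}$, with $c>0$ small and absolute. Then there are at most $2+N/3$ such spheres, against $2N/3+O(1)$ admissible numbers in $[1,N]$. Finally,
\[
N=c\,b^2A^{-(\delta-2)/(\delta-1)}\gg b^{\delta/(\delta-1)},
\]
which proves the second claim. \qed

\subsection{Proof of Theorem \ref{thm:mult}}
Here constants may depend on $\sP$. Fix a small $\eta>0$, and keep $\ep=\eta/10$ fixed. Let $n$ be large and admissible, and put
\[
X=n^{1/(5-\delta)-\eta},\qquad Y=Xn^\ep .
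\]

We first find many spheres whose bends are prime to $n$. By \eqref{eq:Kim} there are $\gg X^\delta$ spheres $S_0$ with bend $a_0\in(X,2X]$. Take $H_{S_0}$ reduced. Its primitive values are at least $a_0-b\ge a_0/2$, so \eqref{eq:red} gives $a_0/2\le A\le C\le3a_0$. By Proposition \ref{prop:dict}(b) and Lemma \ref{lem:sieve}, there is a $u$ with $12\le|u|^2\ll n^{\ep/2}$ such that $a=H_{S_0}(u,1)-a_0$ is prime to $n$. By \eqref{eq:square},
\[
H_{S_0}(u,1)\ge A\big(|u|-1/\sqrt3\big)^2>4a_0 .
\]
So $S_0$ touches a sphere $S$ of bend $a$, with $a_0<a\le Y$. Each $S$ arises from at most $12$ spheres $S_0$. We obtain a set $\mathcal S$ of $\gg X^\delta$ spheres whose bends lie in $[1,Y]$ and are prime to $n$.

Let $S\in\mathcal S$ have bend $a$. By Lemma \ref{lem:Sadm}, the number $m=n+a\asymp n$ is prime to $3a$ and locally represented by $H_S$. So $\cM_{H_S}(m)\gg n^{1-\ep}/Y^2$. Call $S$ \emph{bad} if $|\Delta_{H_S}(m)|>\frac12\cM_{H_S}(m)$. Apply \eqref{eq:varH} and Proposition \ref{prop:dict}(c) for each $a\le Y$. The number of bad spheres is
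\[
\ll Y\cdot n^{1+\ep}\cdot\frac{Y^4}{n^{2-2\ep}}=X^5n^{-1+8\ep}=X^\delta n^{8\ep-(5-\delta)\eta}=o(X^\delta).
\]
Each of the other $\gg X^\delta$ spheres in $\mathcal S$ touches $\sR_{H_S}(m)/6\gg n^{1-3\ep}/X^2$ spheres of bend $n$. Since $Y<n$, a sphere of bend $n$ is counted at most $12$ times. So the number of spheres of bend $n$ is
\[
\gg n^{1-3\ep}X^{\delta-2}=n^{3/(5-\delta)-(\delta-2)\eta-3\ep}.
\]
As $\eta$ is arbitrary, the theorem follows. \qed

\subsection{Explicit Example}
The packing studied in \cite{Kon} is generated by the bends $(-11,21,25,27,28)$, and has $\varepsilon(\sP)=1$. Its outer sphere $S$ has the form
\[
H_S(x,y)=10|x|^2+\tr\big((-5+2\omega)x\bar y\big)+14|y|^2,
\]
of determinant $140-19=11^2$. The vectors $(1,0)$ and $(0,1)$ give the bends $21$ and $25$. The six vectors $(u,1)$ with $u$ a unit give $27,28,34,36,42,43$.

Every admissible $n$ prime to $11$ is $S$-admissible. The prime $11$ is inert, so by \eqref{eq:local} no sphere tangent to $S$ has a bend $n$ with $11\,\|\,n-11$. Obstructions of this kind are the reason for the condition on $(n,b)$ in Theorem \ref{thm:main}(b). Here they disappear on passing to the sphere $S'$ of bend $43$: since $43$ is a prime $\equiv1\pmod3$, Lemma \ref{lem:Sadm} gives $\sE(\sP)\subset\sE(S')$.

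At the other extreme is the packing with $A=1$ in the proof of Theorem \ref{thm:lower}. It is generated by the bends
\[
(-b,\ b+1,\ b^2+b,\ b^2+b+1,\ b^2+b+1),
\]
and only two of its spheres have bend below $b^2$. A number obstructed at both of them must be treated with a sphere of bend at least $b^2$, and this is where our method loses.

\end{document}
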